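\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm0}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\kg}{\mathfrak g}\newcommand{\km}{\mathfrak m}\newcommand{\kp}{\mathfrak p}
\newcommand{\kr}{\mathfrak r}\newcommand{\kz}{\mathfrak z}\newcommand{\kX}{\mathfrak X}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\ksl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}
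\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Tame mirabolic $\cD$-modules and the integrability\\ of equivariant eigendistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $K=\R$ or $\C$, let $n\ge2$, and let $P(K)\subset GL_n(K)$ be the stabilizer of a nonzero vector $v_0$. Kirillov's conjecture states that the irreducible unitary representations of $GL_n(K)$ stay irreducible on $P(K)$. It was proved by Sahi \cite{Sa} for $K=\C$ and by Baruch \cite{Ba} for both fields. Baruch's main step is that a $P(K)$-invariant eigendistribution is a locally integrable function, invariant under the whole group.

This result has been developed in two directions. Aizenbud and Gourevitch \cite{AG} showed that the invariance holds with no eigenvalue condition (see also \cite{SZ}, and \cite{Be2} for $p$-adic fields). Galina and Laurent \cite{GL2} studied the underlying $\cD$-module. Their main theorem is that it is holonomic and \emph{weakly} tame. They did not obtain tameness, which they had proved in \cite{GL1} for Harish-Chandra's system.

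This $\cD$-module belongs to a family indexed by the characters of $P$. The family is studied in \cite{GG,FG}, where holonomicity is proved. For non-integral parameters, Bellamy and Ginzburg \cite{BG} describe the possible supports of its submodules and quotients. These works do not address tameness or the integrability of solutions, which are the subject of this paper.

Let $\chi$ be a character of $K^\times$, with $|\chi|=|\cdot|_K^\sigma$ and $|z|_\C=z\bar z$. Call a distribution \emph{$\chi$-equivariant} if $T(gXg^{-1})=\chi(\det g)T(X)$ for $g\in P(K)$.

\begin{thm0}\label{intro}
The $\chi$-equivariant eigendistributions on $\gl_n(K)$ are all locally integrable if and only if
$$-1<\sigma<1/n.$$
In this range the same is true on $GL_n(K)$. Moreover, in this range every $\chi$-equivariant distribution, with no eigenvalue condition, is in the weak closure of the locally integrable ones.
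\end{thm0}

For $\chi=1$ this contains the theorems of Baruch and of Aizenbud--Gourevitch just quoted. We prove two more precise results. First, the $\cD$-module is \emph{tame} throughout the strip, and in particular in the case of \cite{GL2}. Second, for every $\chi$ and every $p\in[1,\infty)$, we give a necessary and sufficient condition for all solutions to be locally $L^p$. For $\chi=1$ the condition is $p<1+2/n$, the bound known for fully invariant eigendistributions \cite{GL1,GGH}.

The roots of the $b$-functions are bounded by combining the Fourier transform with contracting transversal slices. This method goes back to Harish-Chandra, and we follow its form in \cite{GL1}. The slices are built from the normal form of Achar--Henderson \cite{AH} and Travkin \cite{Tr}. The passage from $P$ to $\gl_n\times\C^n$ is taken from \cite{Ba,GL2}, but the main theorem of \cite{GL2} is not used.

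Section 1 contains the definitions and the statements, and section 2 treats $\ksl_2$. Section 3 gives finiteness results for invariant operators. Section 4 proves tameness and the $L^p$ criterion. Section 5 removes the eigenvalue condition.

\section{Notations and definitions}

\subsection{Tame $\cD$-modules}

We use the notions of \cite[\S\S1.4--1.5]{GL1}. Let $\cM=\cD u$ be a cyclic holonomic module and $\{t=0\}$ a submanifold, in local coordinates $(y,t)$. Let $\eta=\sum n_it_i\partial_{t_i}$ with positive integers $n_i$, and put $w=\sum n_i$. An operator $Q$ has \emph{weight} $k$ for $\eta$ if $[\eta,Q]=kQ$. A nonzero polynomial $b$ is a \emph{quasi-$b$-function} if $(b(\eta)+Q)u=0$, where $Q$ is a convergent sum of operators of positive weight. This notion is unchanged if $u$ is multiplied by an invertible function.

\begin{defin}
Let $p\ge1$. The module $\cM$ is \emph{$p$-tame} if there is a stratification with the following two properties. The characteristic variety lies in the union of the conormal bundles. Near each point of each non-open stratum, there is a quasi-$b$-function along the stratum whose roots have real part $>-w/p$.

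It is \emph{conic} $p$-tame if moreover the singular support is stable under these fields $\eta$. \emph{Tame} means $1$-tame.
\end{defin}

Weak tameness asks for a quasi-$b$-function only along the strata whose conormal bundle lies in the characteristic variety.

\subsection{$\cD$-modules associated to the adjoint action}

Let $G=\prod_kGL(V_k)$, where $V_k=\C^{n_k}$, and let $V=\bigoplus V_k$. Fix $v_0\in V$ with all components nonzero, and let $P$ be its stabilizer. The Lie algebras are $\kg$ and $\kp$, and the trace form identifies $\kg$ with its dual.

Let $c=(c_i)$ be the coefficients of the characteristic polynomials. For an open set $B$ in the target of $c$, the set $\kg_B=c^{-1}(B)$ is called \emph{saturated}. The constant coefficient operators $\lambda_i=c_i(\partial_X)$ generate the algebra $S(\kg)^G$ and its augmentation ideal $S_+(\kg)^G$.

Put $\kX=\kg\times V$. For $Z\in\kg$, let $\xi_Z$ be the vector field with value $([Z,X],Zv)$ at $(X,v)$. For $Z\in\kp$ it is tangent to $\kg\times\{v_0\}\simeq\kg$. Fix complex numbers $s=(s_k)$ and write $s(Z)=\sum s_k\tr Z_k$. A section $u$ of a $\cD_\kX$-module, or a distribution on a real form of $\kX$, is \emph{equivariant} if $\xi_Zu=s(Z)u$ for all $Z\in\kg$.

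We shall use the following fact \cite{Gu}: \emph{two matrices whose commutator has rank at most one are simultaneously triangularizable.}

\begin{defin}
A finite set $F$ of $G$-invariant holomorphic differential operators on $\kg_B$ is of \emph{(H-C)-type} if it has the following property. Whenever the principal symbols of $F$ vanish at $(X,Y)\in\kg_B\times\kg$ and each $[X_k,Y_k]$ has rank $\le1$, the element $Y$ is nilpotent.
\end{defin}

In \cite{GL2} the symbols are required to contain a power of $S_+(\kg)^G$, which is stronger. Finiteness of $F$ is no restriction, because our statements are local on $B$ and pass to quotient modules.

Every ideal of finite codimension in $S(\kg)^G$ contains a set of (H-C)-type. So does every ideal of finite codimension in the algebra of bi-invariant operators, on the saturated set $G\subset\kg$. In that case the symbols force $XY$ to be nilpotent, and then $Y$ is nilpotent by triangularization.

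We define
\begin{align*}
\cM_{F,s}&=\cD_{\kg_B}\big/\big(\textstyle\sum_{Z\in\kp}\cD(\xi_Z-s(Z))+\cD F\big),\\
\cN_{F,s}&=\cD_{\kg_B\times V}\big/\big(\textstyle\sum_{Z\in\kg}\cD(\xi_Z-s(Z))+\cD F\big).
\end{align*}
The module of \cite{GL2} is $\cM_{F,0}$.

In statements about distributions, $\kg_\R=\gl_n(K)$ and $q=[K:\R]$. The complexification $\kg$ is then a product of $q$ copies of $\gl_n(\C)$. We take for $s$ the differential of $\chi\circ\det$, so that $\sigma$ is the mean of the $\re s_k$. Distributions are regarded as generalized functions by means of Lebesgue measure.

Finally, put
$$f(X)=\det(v_0,Xv_0,\dots,X^{n-1}v_0).$$
Then $f(gXg^{-1})=\det(g)f(X)$ for $g\in P$. Companion matrices give an isomorphism $\{f\ne0\}\simeq P\times K^n$, whose second projection is $c$. Hence a measurable $\chi$-equivariant function has the form $\chi(f)\psi(c)$ almost everywhere.

\subsection{Main results}

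For $\sigma>-1$ and $m\ge1$, put
$$\gamma_m(\sigma)=\min_Y\sum_{(a,b)\in Y}\big((1+\sigma)b-\sigma a\big),$$
where $Y\subset\N^2$ runs over the Young diagrams with $m$ boxes. If $\sigma\ge0$, then $\gamma_m(\sigma)=-\sigma\binom m2$. If $\sigma<0$, then $\gamma_m(\sigma)$ is the sum of the $m$ smallest terms of the family $((1+\sigma)b-\sigma a)_{a,b\in\N}$.

For $1\le p<\infty$, call $(m,\sigma,p)$ \emph{admissible} if $p\sigma>-1$ and, when $m\ge2$,
\begin{equation}\label{Delta}
\Delta_m(\sigma,p):=p\,\gamma_m(\sigma)+\gamma_m(p\sigma)+m-1-(p-1)\tbinom m2>0 .
\end{equation}
Let $m\ge2$. For $p=1$, admissibility means $-1<\sigma<1/m$. For $\sigma\ge0$, it means $p(1+2\sigma)<1+2/m$.

\begin{thm}\label{tame}
If every $(n_k,\re s_k,p)$ is admissible, then $\cM_{F,s}$ is holonomic and conic $p$-tame for every $F$ of (H-C)-type. In particular it is tame when $-1<\re s_k<1/n_k$ for all $k$.
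\end{thm}

\begin{thm}\label{Lp}
Let $\kg_\R=\gl_n(K)$ with $n\ge2$, let $\chi$ be any character, and let $1\le p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] The triple $(n,\sigma,p)$ is admissible.
\item[(b)] For every $F$ of (H-C)-type, every distribution solution of $\cM_{F,s}$ on $\kg_B\cap\kg_\R$ is in $L^p_{loc}$.
\item[(c)] Every $\chi$-equivariant distribution on $\kg_\R$ killed by $S_+(\kg)^G$ is in $L^p_{loc}$.
\end{itemize}
If $K=\R$, then (a) implies (b) for solutions on an arbitrary open subset.
\end{thm}

\begin{thm}\label{dense}
For every $\chi$, the $\chi$-equivariant distributions on $\gl_n(K)$ killed by some power of $S_+(\kg)^G$ are weakly dense in the space of all $\chi$-equivariant distributions.
\end{thm}

\begin{proof}[Proof of theorem \ref{intro}]
The assertions on eigendistributions are theorem \ref{Lp} with $p=1$, applied to the two examples of (H-C)-type above. Theorems \ref{Lp} and \ref{dense} together give the density on $\gl_n(K)$. A distribution on $GL_n(K)$ is reduced to this case by multiplying it by a cutoff function of $\det X$ and extending by zero.
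\end{proof}

For $\chi=1$ the approximating functions have the form $\psi(c)$, so their limits are $GL_n(K)$-invariant.

Three points are not settled here. Necessity is proved on the Lie algebra and not on the group. We do not decide whether locally integrable functions remain dense for $\sigma\ge1/n$. We do not treat unitary or quaternionic real forms.

\section{Example: the $\ksl_2$-case}

Write $X=\left(\begin{smallmatrix}x&y\\ z&-x\end{smallmatrix}\right)$ and take $v_0=(1,0)$, so that $f=z$. Put $D=x^2+yz$. Where $z\neq0$, equivariant functions have the form $z^s\psi(D)$, and
$$(\partial_x^2+4\partial_y\partial_z)\big(z^s\psi(D)\big)=z^s\big(4D\psi''+(4s+6)\psi'\big).$$
For $s\ne-\frac12$ the solutions are spanned by $z^s$ and $z^sD^{-s-1/2}$.

Along $z=0$, membership in $L^p$ requires $p\sigma>-1$. Along $D=0$ it requires $p(1+2\sigma)<2$. At the nilpotent point $(0,1,0)$, give $x$ and $z$ the weights $1$ and $2$. The second solution then has degree $-1$, which requires $p<3$. Since $\gamma_2(\sigma)=\min(-\sigma,1+\sigma)$, these three conditions together are exactly the admissibility of $(2,\sigma,p)$.

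In general, the two terms involving $\gamma$ in \eqref{Delta} play different roles. The first controls the degree of a homogeneous solution. The second selects the nilpotent orbit along which that solution is least integrable.

\section{General results on invariant operators}

In this section $s$ is arbitrary, and $u$ denotes the generator of $\cN_{F,s}$.

\subsection{Restriction to a transversal}\label{restr}

Let $\Lambda\subset\kX$ be a submanifold transversal at $x$ to the orbit of $x$. Choose a subspace $\kr\subset\kg$ such that $(Z,y)\mapsto\exp(Z)y$ identifies $\kr\times\Lambda$ with $\kX$ near $x$. If $e$ is equivariant, then $e^{-s(Z)}e$ is independent of $Z$. Thus
\begin{equation}\label{prod}
e=e^{s(Z)}\otimes e|_\Lambda .
\end{equation}
Here $e|_\Lambda$ is the class of $e$ in the inverse image module, or the ordinary restriction if $e$ is a distribution. In particular $e$ vanishes near $x$, or is $L^p$ near $x$, if and only if the same holds for $e|_\Lambda$.

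Given an operator $Q$, write it in these coordinates, replace the derivatives in $Z$ by the corresponding values of $s$, and put $Z=0$. This gives its radial part $\rad Q$, which satisfies $(Qe)|_\Lambda=(\rad Q)\,e|_\Lambda$.

For $\Lambda=\kg\times\{v_0\}$, the restriction of $\cN_{F,s}$ is $\cM_{F,s}$. More precisely, choose $\varphi(v)\in G$ analytic in $v$, with $\varphi(v)v_0=v$ and $\varphi(v_0)=1$. Put $\Phi(X,v)=\varphi(v)^{-1}X\varphi(v)$. Then $u$ is an invertible function times the pullback by $\Phi$ of the generator of $\cM_{F,s}$.

The same formula turns a solution of $\cM_{F,s}$ into a solution of $\cN_{F,s}$. If the former is defined on $\kg_B\cap\kg_\R$, the latter is defined on $(\kg_B\cap\kg_\R)\times V'$, where $V'$ is a real neighbourhood of $v_0$.

\subsection{Finiteness}

Let $\cA$ be the algebra of $G$-invariant polynomial differential operators on $\kX$. Let $\cJ$ be its intersection with the left ideal generated by the $\xi_Z-s(Z)$. The algebra $\cA$ preserves equivariance, and its two-sided ideal $\cJ$ kills equivariant sections. Both are graded by the weight for the Euler field $\theta_0$ of $\kg$.

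Fix $c_0\in B$, and let $R$ be the ring of germs at $c_0$ of holomorphic functions of $c$. Let $\cA_R$ be the algebra of invariant holomorphic differential operators on $\kg_{B'}\times V$, in the limit as $B'$ shrinks to $c_0$. By Luna's theorem \cite{Lu}, holomorphic invariants of a linear action of a reductive group are holomorphic functions of the polynomial invariants. The same then holds for covariants, so $\cA_R=R\cA$. Elements of $\cA_Ru$ are regarded as sections over such sets $\kg_{B'}\times V$.

\begin{lem}\label{finite}
(i) $\cA/\cJ$ is a finitely generated $(\C[c],\C[\lambda])$-bimodule. The same holds with $\kg\times V$ replaced by $[\kg,\kg]\times V$.

(ii) $\cA_Ru$ is a finitely generated $R$-module.
\end{lem}

\begin{proof}
Filter by order, and write $(X,v,Y,v^*)$ for a point of $T^*\kX$. By the first fundamental theorem \cite{Pr}, the ring $\C[T^*\kX]^G$ is generated by the functions $\tr\pi$ and $\langle v_k^*,\pi v_k\rangle$, where $\pi$ is a word in $X_k,Y_k$. Let $C$ be its quotient by the invariants of the ideal generated by the symbols of the $\xi_Z$. As $G$ is reductive, $C$ maps onto $\operatorname{gr}(\cA/\cJ)$.

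Where these symbols vanish we have $[X_k,Y_k]=\pm v_k\otimes v_k^*$. So $X_k$ and $Y_k$ are simultaneously triangular, and
$$\langle v_k^*,\pi v_k\rangle=\pm\tr(\pi[X_k,Y_k])=0.$$
If moreover $Y$ is nilpotent, then $\tr\pi=0$ whenever $Y_k$ occurs in $\pi$. Hence all invariants homogeneous of positive order vanish at such a point.

By the Nullstellensatz and averaging over $G$, the ring $C/(c(X),c(Y))$ is finite dimensional. The graded Nakayama lemma shows that $C$ is finite over $\C[c(X),c(Y)]$, and induction on the order gives (i). The proof for $[\kg,\kg]$ is identical.

For (ii), let $C'$ be the quotient of $R\otimes_{\C[c]}C$ by the symbols of $F$. It is graded by order, and each graded piece is finitely generated over $R$. By the same argument, $C'/(c-c_0)$ is finite dimensional. By Nakayama's lemma almost all pieces of $C'$ vanish. Since $C'$ maps onto $\operatorname{gr}(\cA_Ru)$, (ii) follows.
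\end{proof}

\subsection{Reduction to a subalgebra}\label{reduc}

Let $S\in\kg$ be semisimple with $c(S)=c_0$. Its centralizer $M$ is the product of the general linear groups of the eigenspaces of the $S_k$. We call these eigenspaces the \emph{blocks}.

Write $\km=\kz\oplus\km'$, where $\kz$ is the centre and $\km'=[\km,\km]$. Let $\theta$ be the Euler field of $\km'$. Let $I_k\subset S(\km')^M$ be the ideal spanned by the homogeneous elements of degree $\ge k$.

For small $B'$ we have $\kg_{B'}\times V\simeq G\times_M(\km_{B'}\times V)$, where $\km_{B'}$ is an $M$-saturated neighbourhood of $S$ in $\km$. This identifies $R$ with the corresponding ring for $\km$. Let $\cA^\km$ and $\cA^\km_R$ be the algebras attached to $M$ acting on $\km\times V$. Each $a\in\cA_R^\km$ extends to an operator $\tilde a\in\cA_R$ acting along the fibres over $G/M$, and $(\tilde ae)|_{\km\times V}=a(e|_{\km\times V})$. Consequently
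$$L=(\cA_Ru)|_{\km_{B'}\times V}$$
is an $\cA_R^\km$-module, and it is finitely generated over $R$.

The next statement is an analytic counterpart of the comparison between category $\cO$ and its completion in \cite{BE}.

\begin{prop}\label{homog}
The $R$-module $L$ is generated by finitely many elements, each of which is killed by the derivations along $\kz$, by a nonzero polynomial in $\theta$, and by some $I_k$.
\end{prop}

\begin{proof}
Let $\theta_S$ be the Euler field of $\km$ centred at $S$. The ring $R$ consists of convergent series in variables of positive weights for $\theta_S$. Let $R_{\ge k}$ be the ideal of series of weight $\ge k$, and put $L_k=R_{\ge k}L$. The quotients $L/L_k$ are finite dimensional, and $\bigcap L_k=0$ by Krull's theorem.

Choose generators $l_1,\dots,l_r$ of $L$ and write $\theta_Sl_i=\sum C_{ij}l_j$. Then $\theta_S$ lifts to the operator $g\mapsto\theta_Sg+gC$ on $R^r$. Use the norms $\|g\|_\eps=\sum|g_\alpha|\eps^{\deg\alpha}$, where $\deg$ is the weight. On $R_{\ge k}$ the operator $\theta_S^{-1}$ has norm at most $1/k$. For fixed $a\in\C$, the norm $\|C-a\|_\eps$ is bounded as $\eps\to0$. A Neumann series therefore shows that $\theta_S-a$ maps $L_k$ onto itself when $k$ is large.

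A generalized eigenvector in $L/L_1$, with eigenvalue $a$, lifts to an element $l$ with $(\theta_S-a)^jl\in L_k$ for some $j$. After correcting $l$ by an element of $L_k$ we have $(\theta_S-a)^jl=0$. By Nakayama's lemma, $L$ is generated by $\theta_S$-finite elements.

The eigenvalues of $\theta_S$ on $L_k/L_{k+1}$ are obtained by adding $k$ to eigenvalues on $L/L_1$. Thus the real parts of the eigenvalues on $L$ are bounded below. It follows that a $\theta_S$-finite element $l$ is killed by all homogeneous elements of $S(\km)^M$ of large degree.

In particular, let $z$ be linear coordinates on $\kz$ centred at $S$. The derivations $\partial_z$ act nilpotently on $l$. Hence $l$ is a finite sum $\sum z^\alpha l_\alpha$, with $l_\alpha\in\C[z,\partial_z]l$ and $\partial_zl_\alpha=0$. The $l_\alpha$ are $\theta_S$-finite, and $\theta_S=\theta$ on them. They are the required generators.
\end{proof}

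\section{The $GL_n$ and $SL_n$ cases}

\subsection{Stratification}\label{strat}

Let $X$ be a nilpotent endomorphism of an $m$-dimensional space, and let $v$ be a vector. By \cite[Proposition 2.3]{AH} and \cite{Tr}, there are unique partitions $\mu,\nu$ with $|\mu|+|\nu|=m$, and a Jordan basis
$$X^ke_i\quad(0\le k<\ell_i:=\mu_i+\nu_i),\qquad\text{such that}\quad v=\sum_iX^{\nu_i}e_i .$$
This normal form is valid over any field. Define $h$ by $h(X^ke_i)=(\nu_i-k)X^ke_i$. Then $[h,X]=-X$ and $hv=0$. Put
$$\kappa_\sigma(\mu;\nu)=\sum_i\Big((i-1)\ell_i+(1+\sigma)\tbinom{\nu_i+1}2-\sigma\tbinom{\mu_i}2\Big).$$

\begin{lem}\label{weights}
The endomorphism $(1+\ad h,h)$ of $\ksl_m\oplus\C^m$ preserves the tangent space to the orbit of $(X,v)$. Its eigenvalues on the quotient are positive integers. Their sum $w$ satisfies, for every $\sigma$,
$$w+\sigma\tr h=\tbinom m2+m-1+\kappa_\sigma(\mu;\nu).$$
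\end{lem}

\begin{proof}
The endomorphism sends $\xi_Z(X,v)$ to $\xi_{[h,Z]}(X,v)$, which gives the first assertion.

The commutant $\mathfrak c$ of $X$ in $\gl_m$ has a basis of maps $e_i\mapsto X^ke_j$, the other generators being sent to $0$, where $\max(0,\ell_j-\ell_i)\le k<\ell_j$. Such a map has $\ad h$-weight $\nu_j-\nu_i-k$. This weight is at most $\nu_j-\nu_i$ if $j\ge i$, and at most $\mu_i-\mu_j$ if $j<i$. So all the weights are $\le0$. It follows that $\mathfrak cv$ is spanned by the $X^ke_i$ with $k\ge\nu_i$.

The normal space is an extension of $\ksl_m/[\gl_m,X]$ by $\C^m/\mathfrak cv$. On $\C^m/\mathfrak cv$ the eigenvalues are $1,\dots,\nu_i$ for each $i$. On $\gl_m/[\gl_m,X]\simeq\mathfrak c^*$ they are the numbers $1+k+\nu_i-\nu_j\ge1$.

In the sum of the latter, the pairs $(i,j)$ and $(j,i)$ with $i<j$ contribute $\ell_j(\ell_i+1)$ together, and the pair $(i,i)$ contributes $\binom{\ell_i+1}2$. Removing the eigenvalue $1$ of the centre, we get
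$$w=\tbinom{m+1}2-1+\sum(i-1)\ell_i+\sum\tbinom{\nu_i+1}2 .$$
It remains to note that $\tr h=\sum\binom{\nu_i+1}2-\sum\binom{\mu_i}2$.
\end{proof}

Now let $x=(X,v)$ be any point of $\kX$. Apply \S\ref{reduc} to the semisimple part $S$ of $X$. On the $j$-th block, of dimension $m_j$, the pair $(X-S,v)$ has a bipartition $(\mu^j;\nu^j)$ and an element $h_j$. Put $h=\sum h_j$.

The vector field $E=\theta+\xi_h$ on $\km\times V$ vanishes on $x+\kz$. Choose an $E$-stable complement $W$ to $\km\cdot x$ in $\km'\oplus V$, and put
$$\Lambda=x+\kz+W.$$
This is a transversal to the $G$-orbit of $x$. By lemma \ref{weights}, $E$ induces on $\Lambda$ a field $\eta=\sum n_it_i\partial_{t_i}$, where the $t_i$ are coordinates on $W$ and the $n_i$ are positive. Put $w=\sum n_i$. For an $M$-equivariant $e$ we have
\begin{equation}\label{euler}
(\theta e)|_\Lambda=(\eta-s(h))\,e|_\Lambda .
\end{equation}

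Take radial parts from $\km\times V$ to $\Lambda$ using an $\ad h$-stable subspace $\kr\subset\km$. The flow of $E$ then preserves $\kr$, $\Lambda$ and $s$, so it commutes with $\rad$. Hence an $M$-invariant operator of weight $k$ for $\theta$ has a radial part of weight $k$ for $\eta$.

We record one more property of the slice:
\begin{itemize}
\item[$(*)$] If $y\in W\setminus\{0\}$ and the $\km'$-component of $x+y$ is nilpotent, then the orbit of $x+y$ has larger dimension than the orbit of $x$.
\end{itemize}
Indeed $\theta$ is tangent to the orbit of $x+y$, so the flow of $E$ preserves this orbit and contracts $x+y$ to $x$ inside $x+W$. Since $x$ is isolated in the intersection of its own orbit with $x+W$, it lies in the boundary of the orbit of $x+y$.

The \emph{type} of $x$ is the unordered list of the $(\mu^j;\nu^j)$ in each factor of $G$. The points of a given type form a connected constructible set, which we call a stratum, as in \cite{FG,BG}. Near $x$, the type is constant along the orbits, along $\kz$, and along the flow of $\eta$.

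A point of $\Lambda$ near $x$ which has the type of $x$ has a single eigenvalue on each block. By $(*)$ it lies in $x+\kz$. So the stratum of $x$ is smooth and meets $\Lambda$ locally in $x+\kz$. The partition into strata is locally trivial along it, and all other strata near $x$ have larger dimension. We have thus obtained a finite stratification of $\kX$. Its trace on $\kg\times\{v_0\}$ stratifies $\kg$.

\begin{rem}
This is finer than the partition by the integer $\dim\C[X]v_0$ used in \cite{GL2}, which does not separate the $P$-orbits. For Jordan type $(2,1)$, that integer equals $1$ both for $v_0\in\operatorname{im}X$ and for $v_0\in\ker X\setminus\operatorname{im}X$.
\end{rem}

At a real point, the normal form may be taken over $\R$ or $\C$ according to the eigenvalue, so $h$, $W$ and $\eta$ may be taken real. Conjugate blocks have the same bipartition, and therefore
\begin{equation}\label{realh}
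\re s(h)=\sigma\textstyle\sum_j\tr h_j ,
\end{equation}
where the sum runs over all blocks of the complexification.

\subsection{Nilpotent points}

\begin{lem}\label{comb}
Let $\sigma>-1$.

(i) The minimum of $\kappa_\sigma$ over the bipartitions of $m$ is $\gamma_m(\sigma)$.

(ii) If the bipartition of $(X,v)$ attains this minimum, then $v\ne0$ and the stabilizer of $(X,v)$ is unipotent.

(iii) If $(n,\sigma,p)$ is admissible, so is $(m,\sigma,p)$ for every $m\le n$.
\end{lem}

\begin{proof}
To $(\mu;\nu)$ attach the set $Y\subset\N^2$ consisting of the points $(i-1+k,i-1)$ for $0\le k<\mu_i$ and $(i-1,i-1+k)$ for $1\le k\le\nu_i$. It has $m$ elements, and
$$\kappa_\sigma(\mu;\nu)=\sum_{(a,b)\in Y}\big((1+\sigma)b-\sigma a\big).$$
By Frobenius coordinates, the Young diagrams are the sets $Y$ obtained from
\begin{equation}\label{frob}
\mu_1>\dots>\mu_r>0,\qquad \nu_1>\dots>\nu_r\ge0 .
\end{equation}
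If $\sigma<0$, both coefficients of the linear form are positive, so every minimizing $m$-element subset of $\N^2$ is a Young diagram. If $\sigma\ge0$, the definition of $\kappa_\sigma$ shows that the only minimizer is $\mu=(m)$, $\nu=\emptyset$. This proves (i), and shows that every minimizer satisfies \eqref{frob}.

Under \eqref{frob}, the estimates in the proof of lemma \ref{weights} show that the weight zero part of $\mathfrak c$ is spanned by the projectors onto the Jordan blocks. The rest of $\mathfrak c$ has negative weight. If $g\in\mathfrak c$ fixes $v$, then so does its weight zero part. That part is $1$, because $v$ has a nonzero component in each Jordan block. This proves (ii).

For (iii), divide \eqref{Delta} by $\binom m2$. It suffices to show that $\gamma_m(\sigma)/\binom m2$ is nonincreasing for $m\ge2$, for every $\sigma>-1$. It is constant if $\sigma\ge0$.

If $\sigma<0$, let $0=a_0\le a_1\le\cdots$ be the values of the linear form on $\N^2$, counted with multiplicity. Then $\gamma_m=a_0+\dots+a_{m-1}$. Finite nonempty subsets of $\N^2$ satisfy $|Y+Y'|\ge|Y|+|Y'|-1$, and hence $a_m\le a_k+a_{m-k}$. Summing over $0<k<m$ gives $(m-1)a_m\le2\gamma_m$. This is the inequality $\gamma_{m+1}\le\frac{m+1}{m-1}\gamma_m$.
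\end{proof}

Keep the notation of \S\ref{reduc}. Let $\sigma_j$ be the real part of the parameter $s_k$ of the factor containing the $j$-th block. Let $\cA'$ and $\cJ'$ be the analogues of $\cA$ and $\cJ$ for $M$ acting on $\km'\times V$.

\begin{prop}\label{roots}
(i) Suppose all $\sigma_j>-1$. For every $k$ there is a nonzero polynomial $b_k$ with $b_k(\theta)\in\cJ'+\cA'I_k$, all of whose roots $d$ satisfy
\begin{equation}\label{bound}
\re d\ge\sum_j\Big(\gamma_{m_j}(\sigma_j)-\tbinom{m_j}2\Big).
\end{equation}

(ii) In the real situation, suppose that $S$ is real and $\sigma>-1$. Let $V'\subset V_\R$ be open. Let $e\ne0$ be an $M$-equivariant distribution on $\km'_\R\times V'$, with $\theta e=de$ and $I_ke=0$. Then \eqref{bound} holds with every $\sigma_j$ replaced by $\sigma$.
\end{prop}

\begin{proof}
(i) By lemma \ref{finite}(i), $\cA'/(\cJ'+\cA'I_k)$ is a finitely generated graded module over the invariant polynomials. Its weight spaces are thus finite dimensional, and the class of $1$ is killed by a nonzero polynomial in $\theta$. Let $b_k$ be the minimal such polynomial.

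Since $M$ is reductive, this module embeds in the algebraic $\cD$-module on $\km'\times V$ defined by the equivariance equations and by $I_k$. A root $d$ of $b_k$ therefore gives a nonzero equivariant element $e$ of that $\cD$-module, with $\theta e=de$ and $I_ke=0$.

Apply the Fourier transform in $\km'$. The element $\hat e$ is equivariant for the same $s$, and $\theta\hat e=(-d-\dim\km')\hat e$. It is supported in the product of the nilpotent cone by $V$.

Choose a point $x'$ of the support whose orbit has maximal dimension, and let $h',W',\eta',w'$ be its slice data. By $(*)$ and \eqref{prod}, the restriction of $\hat e$ to $x'+W'$ is nonzero and supported at $x'$. By Kashiwara's equivalence, a $\cD$-module supported at a point is a direct sum of copies of the Dirac module. The eigenvalues of $\eta'$ on it lie in $-w'-\N$. By \eqref{euler},
$$d\in w'+s(h')-\dim\km'+\N .$$
By lemma \ref{weights}, the real part of $w'+s(h')-\dim\km'$ is $\sum_j\big(\kappa_{\sigma_j}-\binom{m_j}2\big)$, with the $\kappa$'s evaluated at the bipartitions of $x'$. Lemma \ref{comb}(i) now gives \eqref{bound}.

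(ii) Being homogeneous, $e$ is tempered in the first variable, locally uniformly in the second (cf.\ \cite[Theorem 7.1.18]{Ho}). The same argument applies to its partial Fourier transform. The point $x'$ is now real, so \eqref{realh} allows us to replace each $\sigma_j$ by $\sigma$.
\end{proof}

\begin{lem}\label{ineq}
Let $x$ lie in a non-open stratum, that is, assume $W\neq0$. Suppose that each $(m_j,\sigma_j,p)$ is admissible and that $d$ satisfies \eqref{bound}. Then
$$p\Big(\re d+\sum_j\sigma_j\tr h_j\Big)+w>0 .$$
\end{lem}

\begin{proof}
By lemma \ref{weights}, applied with the parameters $p\sigma_j$, the left side is at least
$$\sum_j\Big(p\gamma_{m_j}(\sigma_j)+\kappa_{p\sigma_j}(\mu^j;\nu^j)+m_j-1-(p-1)\tbinom{m_j}2\Big).$$
If $m_j\ge2$, the $j$-th term is at least $\Delta_{m_j}(\sigma_j,p)>0$. If $m_j=1$, it equals $0$ when the component $v_j$ is nonzero, and $1+p\sigma_j>0$ when $v_j=0$. All terms vanish only if $W=0$.
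\end{proof}

\subsection{Proof of the main theorem}

We prove theorem \ref{tame}. Let $(X,Y)$ be in the characteristic variety of $\cM_{F,s}$. Then $[X,Y]\in\kp^\perp$, so the image of each $[X_k,Y_k]$ lies in the line spanned by the $k$-th component of $v_0$. Hence $Y$ is nilpotent, and $X,Y$ are simultaneously triangular.

The elements of $\kz$ are polynomials in $X$ in each factor, so $Y$ is orthogonal to $\kz$. It is also orthogonal to $[\kp,X]$. Thus $Y$ is conormal to the stratum of $X$, and $\cM_{F,s}$ is holonomic.

Let $x=(X,v_0)$ lie in a non-open stratum, and put $u_\km=u|_{\km\times V}$. The $R$-module $\cA_R^\km u_\km\subset L$ is finitely generated. So it has generators $a_iu_\km$, where the $a_i\in\cA^\km$ are homogeneous for $\theta$. Choose $k\geq1$ such that all their weights exceed $-k$.

By proposition \ref{roots}(i), we have $b_k(\theta)\equiv\sum_la'_lQ_l$ modulo $\cJ'$, with homogeneous $Q_l\in I_k$ and $a'_l\in\cA'$. Taking components of weight zero, we may assume that $a'_l$ has weight $\deg Q_l\ge k$. Write $Q_lu_\km=\sum_ig_{li}a_iu_\km$ with $g_{li}\in R$. Restricting to $\Lambda$ and using \eqref{euler}, we obtain
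$$b_k\big(\eta-s(h)\big)\,u|_\Lambda=\sum_{l,i}(\rad a'_l)\,g_{li}\,(\rad a_i)\,u|_\Lambda .$$
The three factors on the right have weights $\ge k$, $\ge0$ and $>-k$ for $\eta$. So $b_k(\eta-s(h))$ is a quasi-$b$-function for $u|_\Lambda$ along $x+\kz$. By lemmas \ref{comb}(iii) and \ref{ineq}, its roots have real part $>-w/p$.

Finally, let $\kr_1$ be a complement in $\kp$ to the stabilizer of $x$. The map $(Z,y)\mapsto\exp(Z)\cdot\Phi(y)$ identifies $\kr_1\times\Lambda$ with $\kg$ near $X$, compatibly with the strata. In these coordinates the generator of $\cM_{F,s}$ is an invertible function times $1\otimes u|_\Lambda$. It therefore has the same quasi-$b$-function.

The singular support is a union of closures of components of strata, so it is stable under $\eta$. This completes the proof.\qed

\subsection{The $SL_n$ case}

The map $Z\mapsto Z-\frac1n\tr Z$ identifies $\kp$ with the parabolic subalgebra of $\ksl_n$ that preserves $\C v_0$. It does not change the adjoint vector fields. A system on $\ksl_n$ becomes a system on $\gl_n$ once the derivation along the centre is added to $F$. Hence theorem \ref{tame} also holds for $SL_n$, and for products of groups $GL_n$ and $SL_n$. This covers all the groups considered in \cite{GL2}.

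\subsection{Application to real forms}

\begin{lem}\label{scale}
Let $\eta=\sum n_it_i\partial_{t_i}$, with $n_i>0$ and $w=\sum n_i$. Let $T$ be a distribution near $0$ which is $L^p_{loc}$ away from $0$. Suppose that $b(\eta)T=0$, where the roots of $b$ have real part $>-w/p$. Then $T$ is $L^p$ near $0$.
\end{lem}

\begin{proof}
Let $\delta_\eps$ be the dilations generated by $\eta$. We have a finite sum
$$T\circ\delta_\eps=\sum\eps^{d}(\log\eps)^jT_{d,j},$$
where the $d$ are roots of $b$. The $T_{d,j}$ are linear combinations of dilates of $T$, so they are $L^p_{loc}$ away from $0$.

The integral of $|T|^p$ over a dyadic shell of size $\eps$ is therefore $O(\eps^a)$ for some $a>0$. So the restriction of $T$ to $t\neq0$ defines an $L^p$ function $T'$. Its dilates obey the same formula, which gives $b(\eta)T'=0$. The difference $T-T'$ is supported at $0$, where the eigenvalues of $\eta$ are $\le-w$. None of these is a root of $b$, so $T=T'$.
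\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in theorem \ref{Lp}]
By \S\ref{restr}, we may consider a solution $T$ of $\cN_{F,s}$. It is defined on $(\kg_B\cap\kg_\R)\times V'$ or, when $K=\R$, on an arbitrary open set. We prove the following by induction on the codimension of the stratum of a real point $x$: for every $a\in\cA_R$, with $R$ taken at $c(x)$, the distribution $aT$ is $L^p$ near $x$.

By proposition \ref{homog} and \eqref{prod}, $aT$ is near $x$ a combination, with analytic coefficients, of distributions $a'T$ with $a'\in\cA_R$. For each of these, the restriction $e$ of $a'T$ to $\km_\R\times V_\R$ is constant along $\kz$. It is also killed by some $I_k$ and by a polynomial $b(\theta)$.

We claim that $b$ can be chosen so that its roots satisfy \eqref{bound} with all $\sigma_j=\sigma$. If $K=\R$, take $b=b_k$ from proposition \ref{roots}(i).

If $T$ is defined on $(\kg_B\cap\kg_\R)\times V'$, then $e$ is defined on the product of $V'$ with a neighbourhood of $0$ in $\km'_\R$, which we may take stable under contractions. Let $b$ be the minimal polynomial of $\theta$ on $e$. Each root of $b$ gives a nonzero eigenvector in $\C[\theta]e$. This eigenvector extends by homogeneity to $\km'_\R\times V'$, and proposition \ref{roots}(ii) applies to it. The claim is proved.

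If the stratum of $x$ is open, then $W=0$ and $a'T$ is analytic near $x$ by \eqref{prod}. Otherwise, restrict $e$ to $x+W_\R$. The points other than $x$ lie in strata of smaller codimension, so by induction this restriction is $L^p_{loc}$ away from $x$. It is killed by $b(\eta-s(h))$. By \eqref{realh} and lemmas \ref{comb}(iii) and \ref{ineq}, the roots of this polynomial have real part $>-w/p$. Lemma \ref{scale} and \eqref{prod} conclude the proof.
\end{proof}

\subsection{Sharpness}

The implication (b)$\Rightarrow$(c) is clear. We prove (c)$\Rightarrow$(a).

\medskip\noindent\emph{Step 1: $p\sigma>-1$.}
Let $Q$ be a homogeneous invariant operator on $\gl_n(\C)$ with constant coefficients and positive order. For any exponent $a$, the function $f^{-a}Qf^a$ is regular and $P$-invariant on $\{f\ne0\}$, so it is a polynomial in $c$. It has negative degree, and hence it is zero.

Thus $\chi(f)|f|_K^z$ is killed by $S_+(\kg)^G$ when $\re z$ is large. This family of distributions continues meromorphically in $z$ \cite{Be1}. Its leading Laurent coefficient at $z=0$ is nonzero, $\chi$-equivariant, and killed by $S_+(\kg)^G$. By (c) it is a function, so it is not supported on $\{f=0\}$. There is therefore no pole, and $\chi(f)\in L^p_{loc}$.

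The polynomial $f$ has a simple zero in $\gl_n(K)$: take $X$ diagonal with distinct entries, in a basis where $v_0=(0,1,\dots,1)$. Hence $p\sigma>-1$. In particular $\sigma>-1$.

\medskip\noindent\emph{Step 2: a solution of lowest degree.}
Consider the $GL_n(K)$-orbits of pairs $(X,v)$ over $K$ with $X$ nilpotent. Among those minimizing $\kappa_\sigma$, choose an orbit $\cO$ of smallest dimension. Let $h,w$ be its slice data. By lemma \ref{comb}(ii) its stabilizer is unipotent. So $\cO$ carries the measure
$$\omega=\chi(\det g)\,|\det g|_K\,dg .$$
Away from the boundary of $\cO$, this measure defines an equivariant distribution on $\ksl_n(K)\times K^n$. Dilations in $X$ preserve $\cO$ and commute with the group, so $\omega$ is homogeneous. Its restriction to the slice is a Dirac measure. By \eqref{euler} its degree is $-w-s(h)$.

We claim that $|\omega|$ is locally finite at every boundary point $x'$ of $\cO$. Argue by descending induction on the dimension of the orbit of $x'$. By $(*)$ and the induction hypothesis, the measure induced by $|\omega|$ on the slice $x'+W'$ is locally finite away from $x'$. The mass of a dyadic shell of size $\eps$ is proportional to $\eps^a$, where
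$$a=\big(w'+\re s(h')\big)-\big(w+\re s(h)\big)=q\big(\kappa_\sigma(x')-\kappa_\sigma(\cO)\big).$$
The orbit of $x'$ has smaller dimension than $\cO$, so it is not a minimizer, and $a>0$. The masses are summable, which proves the claim.

Let $T$ be the Fourier transform of $\omega$ in $X$, extended to be constant along the centre. It is equivariant under $GL_n(K)$ and killed by $S_+(\kg)^G$. It is nonzero on $\{v\ne0\}$, by lemma \ref{comb}(ii). By lemma \ref{weights}, it is homogeneous in $X$ of a degree $d$ with
$$\re d=q\Big(\gamma_n(\sigma)-\tbinom n2\Big).$$

\medskip\noindent\emph{Step 3: testing on a slice.}
Apply (c) to the restriction of $T$ to $v=v_0$. It shows that $T$ is a nonzero $L^p_{loc}$ function on $\{v\ne0\}$. Its support therefore contains a pair $(X,v)$ with $v$ cyclic for $X$.

The support is closed and stable under the group and under dilations. By the companion form, it contains the orbit of cyclic nilpotent pairs. That orbit is dense among all nilpotent pairs over $K$. So the support contains a nilpotent pair $x''$ that minimizes $\kappa_{p\sigma}$, and the vector of $x''$ is nonzero by lemma \ref{comb}(ii).

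The restriction of $T$ to the slice at $x''$ is a nonzero germ of $L^p$ function, homogeneous of degree $d+s(h'')$. This forces $p\re(d+s(h''))+w''>0$. By lemmas \ref{weights} and \ref{comb}(i), the left side equals $q\,\Delta_n(\sigma,p)$. Theorem \ref{Lp} is proved.\qed

\begin{rem}
This also shows that the range in theorem \ref{tame} is optimal for real $s$. By \cite[Theorem 1.5.9]{GL1}, the distribution solutions of a conic tame module are locally integrable, provided its singular support is the complexification of a real subvariety. The proviso holds on $\gl_n(\R)$, since each stratum has a Zariski dense set of real points. So for $G=GL_n(\C)$ with $n\ge2$, real $s$ and $F=\{\lambda_i\}$, the module $\cM_{F,s}$ is conic tame if and only if $-1<s<1/n$.
\end{rem}

\section{Distributions without eigenvalue condition}

We prove theorem \ref{dense}. The argument uses asymptotic expansions at the origin, in the spirit of Barbasch and Vogan \cite{BV}, together with a regular singular differential system.

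\subsection{Preliminary reductions}

Let $\cE$ be the space of $\chi$-equivariant distributions on $\kg_\R$. In this section $I_k$ denotes the ideal of $S(\kg)^G$ spanned by the homogeneous elements of degree $\ge k$. Let $\cE_0\subset\cE$ be the subspace of distributions killed by some $I_k$.

Let $A\subset\cA$ be the algebra of invariant polynomial differential operators on $\kg$. It acts on $\cE$, and $A\cap\cJ$ acts by zero. It preserves $\cE_0$, because the commuting derivations $\ad\lambda_i$ are locally nilpotent on $A$.

By lemma \ref{finite}(i) and the noetherian property, $A/(A\cap\cJ)$ is a finitely generated $(\C[c],\C[\lambda])$-bimodule. Choose homogeneous generators $e_1=1,e_2,\dots,e_r$. As in proposition \ref{roots}, for every $k$ there is a nonzero polynomial $\beta_k$ such that
\begin{equation}\label{bk}
\beta_k(\theta_0)\equiv\sum_la_lQ_l\pmod\cJ,\qquad a_l\in A,\quad Q_l\in I_k\ \text{homogeneous}.
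\end{equation}

\begin{lem}\label{temp}
If $T\in\cE$ and $c$ is bounded on the support of $T$, then $T$ is tempered.
\end{lem}

\begin{proof}
Let $c(X)$ be bounded. Put $X$ in Schur form by a unitary or orthogonal matrix. For $K=\R$ this form may have $2\times2$ diagonal blocks, which we take with equal diagonal entries. The eigenvalues are bounded, so a further conjugation by a diagonal matrix makes all entries bounded. The entries of that matrix and of its inverse can be taken polynomially bounded in $|X|$.

Composing with a unitary or orthogonal matrix and a scalar, we obtain $g\in P(K)$ with
$$|gXg^{-1}|\le C,\qquad \|g^{\pm1}\|\le C(1+|X|)^C .$$
Conjugation by $g$ sends a ball of centre $X$ and radius $(1+|X|)^{-C'}$ into a fixed compact set. By equivariance, $T$ has bounded order and polynomially bounded norm on such balls. A partition of unity gives the result.
\end{proof}

Let $\phi\in C_c^\infty(\kg_\R)$ be annihilated by $\cE_0$. By the Hahn--Banach theorem, it suffices to show that $\langle T,\phi\rangle=0$ for every $T\in\cE$.

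Multiplying $T$ by a cutoff function of $c$ equal to $1$ near the support of $\phi$, we may assume that $T$ is tempered. Its Fourier transform $\hat T$ is $\chi$-equivariant. It is the limit, as a tempered distribution, of its products with cutoff functions of $c$. So we may also assume that $c$ is bounded on the support of $\hat T$.

\subsection{Proof of the density theorem}

Write $U^\eps(X)=U(\eps X)$ for $0<\eps\le1$. Choose $\rho$ large and put, for multi-indices $\alpha$ and $\beta$,
$$T_\beta=\rho^{-|\beta|}\lambda^\beta T,\qquad \phi_\alpha=\rho^{-|\alpha|}c^\alpha\phi .$$
The $\phi_\alpha$ form a bounded subset of $C_c^\infty$.

The distribution $\hat T$ has finite order, and $c$ is bounded on its support. Hence there is one Schwartz seminorm which, for each $Q\in S(\kg)^G$, bounds all the $QT_\beta$ up to a constant depending only on $Q$. So there is an integer $N$, independent of $Q$, such that
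\begin{equation}\label{growth}
\langle(QT_\beta)^\eps,\psi\rangle=O(\eps^{-N}).
\end{equation}
This estimate and those below are uniform in $\beta$, and in $\psi$ ranging over a bounded subset of $C_c^\infty$.

\medskip\noindent\emph{Step 1: flatness.}
We have $Q(U^\eps)=\eps^{\deg Q}(QU)^\eps$ for homogeneous $Q$. So \eqref{bk} and \eqref{growth} give
$$\beta_k(\eps\partial_\eps)\langle T_\beta^\eps,\psi\rangle=O(\eps^{k-N}).$$
Choose $k'\in(k-N-1,k-N)$ which is not the real part of a root of $\beta_k$. Variation of constants gives a finite expansion
$$\langle T_\beta^\eps,\psi\rangle=\sum_{\re d<k'}\eps^d(\log\eps)^j\langle U_{\beta,d,j},\psi\rangle+O(\eps^{k'}),$$
where the $U_{\beta,d,j}$ are distributions.

Such an expansion is unique, so the $U_{\beta,d,j}$ are $\chi$-equivariant. They are killed by $I_k$, since $Q(T_\beta^\eps)=O(\eps^{k-N})$ for $Q\in I_k$. Thus they belong to $\cE_0$.

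As $\cE_0$ is stable under $A$, it annihilates the test functions ${}^te_i\phi_\alpha$, which form a bounded set. Put
$$y_{i\alpha\beta}(\eps)=\langle(e_iT_\beta)^\eps,\phi_\alpha\rangle,\qquad H(\eps)=\sup_{i,\alpha,\beta}|y_{i\alpha\beta}(\eps)| .$$
Up to a fixed power of $\eps$, the function $y_{i\alpha\beta}$ equals $\langle T_\beta^\eps,{}^te_i\phi_\alpha\rangle$. Since $k$ is arbitrary, we conclude that
\begin{equation}\label{flat}
H(\eps)=O(\eps^k)\quad\text{for every }k .
\end{equation}

\medskip\noindent\emph{Step 2: the differential system.}
Modulo $\cJ$, each $\theta_0e_i$ is a finite linear combination of terms $c^{\alpha'}e_j\lambda^{\beta'}$. Therefore $\eps\partial_\eps y_{i\alpha\beta}$ is the same linear combination of the terms
$$\eps^{\deg c^{\alpha'}}\rho^{|\alpha'|+|\beta'|}\,y_{j,\alpha+\alpha',\beta+\beta'} .$$
It follows that $|\eps\partial_\eps y_{i\alpha\beta}|\le CH(\eps)$, with $C$ independent of $i,\alpha,\beta$ and of $\eps\le1$.

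Gronwall's inequality gives $H(1)\le\eps^{-C}H(\eps)$. By \eqref{flat}, $H(1)=0$. In particular $\langle T,\phi\rangle=y_{1,0,0}(1)=0$.\qed

\end{document}
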